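# Sum-of-Squares Matches Local Message Passing on Partially Labeled Stochastic Block Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare local and global inference in the partially labeled stochastic block model (p-SBM) of bounded average degree, where each label is revealed with probability $\delta>0$. The local method is belief propagation. The global method is any fixed level of the sum-of-squares hierarchy, supplied with the revealed labels and any finite list of local statistics of the true labeling. We prove that the two reach the same limit for every number of communities, every connectivity matrix and every $\delta$. The smallest mis-classification rate that the hierarchy can certify equals the error of the best local algorithm, and its minimum-norm estimator converges to the belief propagation marginals. No condition on the signal-to-noise ratio or on the fixed points of belief propagation is needed. The result extends to all Markov models on locally tree-like graphs and, at the first level of the hierarchy, to graphs with arbitrary local structure.

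## 1 Introduction

When some community labels in a network are known, a natural strategy is to propagate them through the neighborhood of each node. Cai, Liang and Rakhlin (2016) analyzed such local algorithms for the **partially labeled stochastic block model** and asked whether global algorithms have fundamentally different limits. With unlimited computation they do. The substance of the question therefore concerns efficient global methods. The strongest standard family of these is the sum-of-squares (SoS) hierarchy of semidefinite programs, which is the subject of this paper.

We consider three questions.

**Inference Guarantee.** What is the smallest mis-classification rate that a fixed level of SoS can guarantee?

**Local versus Global Algorithms.** Does the semidefinite program, which sees the whole graph, compute a different estimate from message passing?

**Phase Boundary.** Can a higher level of the hierarchy make up for a smaller fraction of revealed labels?

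### 1.1 Problem Formulation

Fix $k\ge2$, a probability vector $\pi$ on $[k]$, a symmetric nonnegative $k\times k$ matrix $W$, and $\delta\in(0,1)$. In p-SBM$(n,\pi,W,\delta)$ the labels $\sigma_v$, $v\in V=[n]$, are i.i.d. with law $\pi$. Given $\sigma$, each edge $uv$ is present independently with probability $W_{\sigma_u\sigma_v}/n$. Independently for each $v$, we observe $Y_v=\sigma_v$ with probability $\delta$, and $Y_v=*$ otherwise. As $n\to\infty$, the ball $B_t(v)$ around a typical node looks like the ball around the root $o$ of a labeled Poisson tree (Section 2).

*Local algorithms.* Let $b^t_v\in\mathbb R^k$ be the posterior law of the root label in the tree model, given that the observed ball of radius $t$ is $B_t(v)$. For an impossible ball take the uniform law. This vector is computed by $t$ rounds of belief propagation (BP). On the tree, $b_o^t$ is a martingale with a limit $b_o^\infty$. The optimal error at depth $t$ is
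$$ {\sf Err}_t=1-\mathbb E\max_a b_o^t(a),\qquad {\sf Err}_t\downarrow{\sf Err}_\infty .$$

*Local statistics.* For a candidate labeling $x\in[k]^V$, let $x_{v,a}$ be the indicator that $v$ has label $a$. A function of $x$ has degree at most $m$ if it is a sum of functions of at most $m$ labels. A **local statistic** of radius $r\ge1$ and degree $m\ge1$ is an average
$$\Phi(x)=\frac1n\sum_v\varphi_v(x).$$
Here $\varphi_v$ is a linear combination of products of at most $m$ indicators $x_{u,a}$ with $u\in B_r(v)$. Its coefficients are an isomorphism-invariant function of the observed ball, and $\|\varphi_v\|_1$ denotes the sum of their absolute values. We require that $n^{-1}\sum_v\|\varphi_v\|_1$ converge in probability to $\mathbb E\|\varphi_o\|_1<\infty$. Then $\Phi(\sigma)$ converges in probability to $\bar\Phi=\mathbb E\varphi_o(\sigma)$. All bounded choices of $\varphi$ qualify. So do counts of labeled connected subgraphs, since ball sizes have bounded moments.

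**Definition 1 (SoS relaxation).** Let $D\ge1$ and $\epsilon>0$, and let $\mathcal F$ be a finite set of local statistics. A solution of ${\sf SoS}(D,\mathcal F,\epsilon)$ is a linear functional $\tilde{\mathbb E}$ on functions of degree at most $2D$ such that $\tilde{\mathbb E}1=1$ and
$$\tilde{\mathbb E}\big[(1-x_{v,Y_v})f\big]=0\quad\text{for all revealed } v \text{ and }\deg f<2D,\tag{1}$$
$$\tilde{\mathbb E}\Big[f^2\prod_{i=1}^{j}\big(\epsilon\pm(\Phi_i-\bar\Phi_i)\big)\Big]\ge0 .\tag{2}$$
Condition (2) is imposed for all $j\ge0$, all $\Phi_i\in\mathcal F$, all signs, and all $f$ with $2\deg f+\sum_i\deg\Phi_i\le2D$.

This is a semidefinite program of size $n^{O(D)}$. Evaluation at $\sigma$ is a solution with high probability. Hence the **certified error**
$${\sf Cert}=\min_{\tau\in[k]^V}\ \max_{\tilde{\mathbb E}}\ \frac1n\sum_v\big(1-\tilde{\mathbb E}x_{v,\tau_v}\big)$$
bounds the true error of the minimizing $\tau$. The **SoS estimator** $\hat m$ is the vector $(\tilde{\mathbb E}x_{v,a})_{v,a}$ of least Euclidean norm over all solutions. We write $x_v=(x_{v,a})_{a\in[k]}$, and similarly $\hat m_v$.

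### 1.2 Prior Work

Decelle et al. (2011) predicted that BP marks the limit of efficient inference in sparse block models. Zhang, Moore and Zdeborová (2014) derived the corresponding phase diagram with revealed labels, including jumps in accuracy as $\delta$ varies. Rigorous results on local algorithms were obtained by Kanade, Mossel and Schramm (2016), Mossel and Xu (2016), and Cai, Liang and Rakhlin (2016). For two symmetric communities, local algorithms with side information are Bayes optimal (Yu and Polyanskiy, 2023). Gu and Polyanskiy (2023) extended this to more communities at high signal-to-noise ratio. They also showed that the underlying uniqueness property can fail below the Kesten–Stigum bound.

The closest work on relaxations is that of Banks, Mohanty and Raghavendra (2021). They introduced the Local Statistics hierarchy, of which Definition 1 is a version with the statistics imposed as axioms. They located the detection threshold at degree two in the labels, for the regular block model and for a simplified program in the irregular one. They also raised the question of how the hierarchy relates to BP. Kunisky and Yu (2024) proved related degree-two bounds, and Fan and Montanari (2017) compared the basic semidefinite relaxation with local algorithms. At higher degree, Kothari, Potechin and Xu (2024) proved lower bounds for independent sets in graphs of constant average degree, losing a power of the SoS degree. These results concern testing or optimization and do not determine the estimation error.

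Minimum-norm estimation over pseudo-expectations appears in Hopkins and Steurer (2017). For dense models, Ivkov and Schramm (2024) showed that semidefinite programs can simulate approximate message passing, which is the direction opposite to ours. Montanari and Wein (2022) showed that approximate message passing matches constant-degree polynomial estimators in rank-one matrix estimation.

Our proof borrows several ideas. Bounding correlations by a derivative in the amount of side information goes back to Montanari (2008); see also El Alaoui and Montanari (2021). Truncating cumulants resembles the connected truncation of Jones et al. (2021). The operator bounds on trees follow Haagerup (1979) and Mingo and Speicher (2012). The separation of a monomial into distant clusters is modeled on the spectral theory of many-body Schrödinger operators (Cycon et al., 1987).

### 1.3 Our Contributions

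We show that the BP marginals can be completed to a solution of every fixed level of the hierarchy (Theorem 1). This answers the three questions.

**Inference Guarantee.** For every $D$, $\mathcal F$ and $\epsilon$,
$${\sf Cert}\ge{\sf Err}_\infty-o(1).$$
The bound is approached already at $D=1$.

**Local versus Global Algorithms.** As the constraints become richer, $\hat m$ converges in mean square to the BP marginals, whatever the level. A program of size $n^{O(D)}$ is thus reproduced by a linear-time distributed algorithm.

**Phase Boundary.** As a function of $(\pi,W,\delta)$, the best certified error is ${\sf Err}_\infty$ at every fixed level. All phase boundaries of local algorithms are therefore shared by SoS, on both sides of the Kesten–Stigum bound and at points where the accuracy jumps.

The scope of these statements is as follows. The level, the statistics and the model parameters are fixed as $n\to\infty$. The results concern what the relaxation certifies and what its minimum-norm estimator returns. They are not lower bounds against all polynomial-time algorithms.

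### 1.4 Organization of the Paper

Section 2 introduces tree limits and cumulants. Section 3 states the result for p-SBM and its three ingredients. Section 4 extends it to general models. The proofs are collected in Section 5.

## 2 Preliminaries

### 2.1 Broadcasting Trees

A **Markov field** on a tree is a law on labelings whose restriction to each finite subtree $F$ satisfies
$$\mu(x_F)\prod_{v\in F}\mu(x_v)^{\deg_F(v)-1}=\prod_{uv\in E(F)}\mu(x_u,x_v).$$
Equivalently, the labels are broadcast from any chosen root through edge-dependent channels. This property survives conditioning on finitely many labels, and it survives weak limits. On a forest we also require different components to be independent.

Let $\rho(u,w)$ be the maximal correlation of the labels at $u$ and $w$, with $\rho(u,u)=1$. If $z$ lies on the path from $u$ to $w$, the Markov property gives $\rho(u,w)\le\rho(u,z)\rho(z,w)$.

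### 2.2 Local Tree-like Graphs and Local Posteriors

It is convenient to work in a general setting. Let $G_n$ be random graphs on $n$ nodes, with observed marks $\omega$ from a finite set on nodes and directed edges, and with hidden labels $\sigma$.

**Definition 2 (Local model).** The sequence $(G_n,\omega,\sigma)$ is a *local model* if the following hold.

1. For each $t$, the empirical law of the marked, labeled balls $B_t(v)$ converges in probability to the law of $B_t(o)$ in a locally finite random rooted graph $(\mathbb T,o,\omega,\sigma)$.
2. Given $(\mathbb T,o,\omega)$, the labels have a law $\nu$ that is a measurable, isomorphism-equivariant function of the unrooted marked graph.
3. The marks designate a set of *open* nodes meeting every edge. Each open label is revealed independently with probability $\delta$.

The model is *tree-like Markov* if $\mathbb T$ is a tree and $\nu$ is a Markov field almost surely.

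The definitions of Section 1.1 apply to any local model. The limit is unimodular, so an equivariant property that holds almost surely at the root holds almost surely at every node (Aldous and Lyons, 2007, Lemma 2.3).

The p-SBM is tree-like Markov, with all nodes open. Its limit is the tree whose root label has law $\pi$ and in which a node labeled $a$ has ${\sf Poisson}(W_{aa'}\pi_{a'})$ children labeled $a'$ (van der Hofstad, 2024, Chapter 3). To check condition 2, put $d(a)=\sum_{a'}W_{aa'}\pi_{a'}$. Given the unlabeled ball $B_t(v)$, with $t>\operatorname{dist}(o,v)$, the labels in it have weight
$$\prod_u\pi(\sigma_u)\prod_{uw}W_{\sigma_u\sigma_w}\prod_{u:\ \operatorname{dist}(u,v)<t}e^{-d(\sigma_u)} .$$
This is a Markov field, and the formula does not involve the root. By martingale convergence it tends to $\nu$ as $t\to\infty$, for every center $v$.

Give the nodes of $\mathbb T$ independent uniform variables $\xi_v\in[0,1]$, and let $V_s$ be the set of open nodes with $\xi_v\le s$. The **local posterior** $\mu^s$ is $\nu$ conditioned on the labels in $V_s$. It is the limit of conditionings on finite subsets of $V_s$. Hence it is equivariant, and it is Markov whenever $\nu$ is. The root marginal of $\mu^\delta$ is $b_o^\infty$.

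### 2.3 Cumulants and Other Notation

Let $\chi_1,\dots,\chi_{k-1}$ be orthonormal, mean-zero functions on $[k]$ under the uniform law. A **monomial** $S$ is a set of pairs $(v,a)$ with distinct nodes $v$. We write $\chi_S$ for the product of the functions $\chi_a$ evaluated at the labels of these nodes, and $v\in S$ when $v$ is one of them. Distances and diameters of monomials refer to their nodes.

A **cumulant family** assigns a number $\kappa(U)$ to each monomial with $1\le|U|\le2D$, and zero to larger monomials. It defines a signed measure $L_\kappa$ of mass one by
$$L_\kappa\chi_U=\sum_{\text{partitions }\mathcal P\text{ of }U}\ \prod_{U'\in\mathcal P}\kappa(U').$$
If $\kappa$ consists of the cumulants of a probability measure, then $L_\kappa$ agrees with that measure up to degree $2D$. The family has **range** $R$ if $\kappa(U)=0$ whenever $\operatorname{diam}U>R$. Its rooted norm is
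$$|\kappa|=\max_v\Big(\sum_{U\ni v}\kappa(U)^2\Big)^{1/2}.$$

Let $\mathcal H$ have an orthonormal basis $e_S$ indexed by the monomials with $|S|\le D$, including the empty one. For nonempty $S$ and $T$, let $K(\kappa)(S,T)$ be the joint $L_\kappa$-cumulant of the $|S|+|T|$ factors of $\chi_S$ and $\chi_T$. Set it to zero if $S$ or $T$ is empty. When $S$ and $T$ share no node, it equals $\kappa(S\cup T)$.

Define splitting maps by
$$\mathsf S_m e_S=\sum_{S=S_1\sqcup\dots\sqcup S_m}e_{S_1}\otimes\dots\otimes e_{S_m},$$
where parts may be empty, and $\mathsf S_0e_S=1\{S=\emptyset\}$. For $m\ge1$ we have $\|\mathsf S_m\|^2\le m^D$. For a symmetric matrix $K$ with $Ke_\emptyset=0$, set
$$\operatorname{Exp}(K)=\sum_{m=0}^D\frac1{m!}\,\mathsf S_m^*K^{\otimes m}\mathsf S_m,\qquad M(\kappa)=\operatorname{Exp}(K(\kappa)).$$
On bounded sets, $\operatorname{Exp}$ is Lipschitz in operator norm, with a constant independent of the number of nodes. Expanding the tensor powers gives
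$$\operatorname{Exp}(K+E)=\sum_{m=0}^D\frac1{m!}\,\mathsf S_{m+1}^*\big(\operatorname{Exp}(K)\otimes E^{\otimes m}\big)\mathsf S_{m+1}.\tag{3}$$

The Appell polynomial of functions $h_1,\dots,h_p$ is
$$\partial_{z_1}\cdots\partial_{z_p}\big[e^{\sum z_ih_i}/L_\kappa e^{\sum z_ih_i}\big]\Big|_{z=0}.$$
Let $P_S$ be the Appell polynomial of the factors of $\chi_S$. It equals $\chi_S$ plus a combination of proper sub-monomials, so the $P_S$ form a basis of the functions of degree at most $D$. The mean of a product of Appell polynomials is the sum, over partitions of all their factors with no block inside a single polynomial, of the products of the block cumulants. This is the diagram formula (Giraitis and Surgailis, 1986), an identity of formal power series. In particular,
$$M(\kappa)(S,T)=L_\kappa[P_SP_T].$$
Thus $L_\kappa f^2\ge0$ for all $f$ of degree at most $D$ if and only if $M(\kappa)\succeq0$. Restricting $\kappa$ to a set of nodes restricts $K(\kappa)$ and $M(\kappa)$ to principal submatrices.

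## 3 Sum-of-Squares with Partial Information

### 3.1 The Limit of the Hierarchy for p-SBM

**Theorem 1 (BP is feasible at every level).** *Consider p-SBM$(n,\pi,W,\delta)$ with any fixed parameters and $\delta\in(0,1)$. Fix $D$, $\mathcal F$, $\epsilon$ and $\zeta>0$. For all sufficiently large $t$, with probability tending to one, ${\sf SoS}(D,\mathcal F,\epsilon)$ has a solution satisfying*
$$\frac1n\sum_v\big\|\tilde{\mathbb E}x_v-b_v^t\big\|^2\le\zeta .$$

Let $\tau_v^t$ be the smallest maximizer of $b_v^t$. Two local statistics of degree one are
$$\Phi^{\rm acc}_t=\frac1n\sum_v x_{v,\tau^t_v},\qquad\Phi^{\rm cal}_t=\frac1n\sum_v\langle b_v^t,x_v\rangle .$$

**Corollary 1.1 (SoS equals local message passing).** *The following hold for every $D\ge1$, with $o(1)$ understood in probability.*

*(a) For all $\mathcal F$ and $\epsilon$, ${\sf Cert}\ge{\sf Err}_\infty-o(1)$. If $\Phi_t^{\rm acc}\in\mathcal F$, then ${\sf Cert}\le{\sf Err}_t+\epsilon$.*

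*(b) If $\Phi_t^{\rm cal}\in\mathcal F$, then*
$$\frac1n\sum_v\|\hat m_v-b_v^t\|^2\le\mathbb E\|b_o^\infty-b_o^t\|^2+2\epsilon+o(1).$$

As $t\to\infty$ and $\epsilon\to0$, the two bounds in (a) meet and the bound in (b) vanishes. The minimum defining ${\sf Cert}$ includes $\tau=\sigma$. So (a) also limits SoS proofs of identifiability that are allowed to use the true labeling.

*Remark 1.* In the symmetric model, let $d$ be the mean degree and $\theta$ the second eigenvalue of the broadcast channel. The signal-to-noise ratio of Cai, Liang and Rakhlin is $(1-\delta)d\theta^2$. For $k\ge5$ there are parameters with $d\theta^2<1$ at which exhaustive search finds a partition correlated with $\sigma$ (Abbe and Sandon, 2018). Any fixed fraction of revealed labels suffices to name its parts. In contrast, ${\sf Err}_\infty\to1-1/k$ as $\delta\downarrow0$ (Gu and Polyanskiy, 2023, proof of Theorem 2). For small fixed $\delta$, Corollary 1.1 therefore separates every fixed level of SoS from Bayes-optimal inference.

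The solution in Theorem 1 imitates the local posterior. The next three subsections give the steps of its construction.

### 3.2 Stability of the Local Posterior

Let $c_s(u,w)$ be the Frobenius norm of the $k\times k$ covariance matrix of $x_u$ and $x_w$ under $\mu^s$.

**Lemma 1 (Square-summable correlations).** *In any local model, for Lebesgue-almost every $s\in(0,1)$,*
$$\mathbb E\sum_{w\text{ open}}c_s(o,w)^2<\infty .$$
*Moreover, as $s\uparrow\delta$, the finite-dimensional marginals of $\mu^s$ converge almost surely to those of $\mu^\delta$.*

This lemma is the reason that Theorem 1 needs no stability assumption. If $\delta$ is exceptional, we discard a few revealed labels and work at a nearby value $s<\delta$.

### 3.3 Finite-Range Approximation on Trees

The *$\gamma$-noisy version* of a field replaces each label, independently with probability $\gamma$, by a uniform label.

**Theorem 2 (Truncation preserves positivity).** *Let $\mu$ be a Markov field on a locally finite forest whose one-node probabilities lie in $\{0\}\cup[\beta,1]$. Suppose that for some $A\ge1$ and $\lambda<1$,*
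$$\sum_{w:\ \operatorname{dist}(v,w)=j}\rho(v,w)^2\le A\lambda^j\quad\text{for all }v\text{ and }j.\tag{4}$$
*Let $\kappa$ be the cumulant family of its $\gamma$-noisy version, with $\gamma>0$, and put $\kappa^R(U)=\kappa(U)1\{\operatorname{diam}U\le R\}$. There are $c>0$ and $R_0$, depending only on $(k,D,\beta,A,\lambda,\gamma)$, such that $M(\kappa^R)\succeq3cI$ on every finite set of nodes whenever $R\ge R_0$.*

### 3.4 From Local to Global Positivity

A cumulant family of finite range can be copied from the tree to the graph. Its matrix $M$ is then positive on most balls, but it need not be positive globally. The next theorem repairs this by a vanishing perturbation. It assumes nothing about cycles or about the spectrum of the graph.

**Theorem 3 (Local-to-global positivity).** *Let $H_n$ be graphs on $n$ nodes with uniformly bounded degrees. Let $\kappa_n$ be cumulant families with uniformly bounded entries and fixed range $R\ge1$. Suppose there is $c>0$ such that, for each fixed $r$, all but $o(n)$ nodes $v$ satisfy $M(\kappa_n)\succeq2cI$ on $B_r(v)$.*

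*Then there are sets $Z_n$ of $o(n)$ nodes, and cumulant families $\kappa_n'$ on the remaining nodes, with the following properties.*

*(a) On the remaining nodes, $|\kappa_n'-\kappa_n|\to0$.*

*(b) There are constants $c',C'>0$ such that $c'I\preceq M(\kappa'_n)\preceq C'I$ for large $n$.*

*(c) Fix $N$ and write $L=L_{\kappa'_n}$. Let $g=n^{-1}\sum_{i\le n}h_i$, where $|h_i|\le N$, each $h_i$ depends on at most $N$ remaining nodes, and each node is used by at most $N$ of the $h_i$. Then, uniformly over such $g$ and over $f,f'$ of degree at most $D$,*
$$\big|L[ff'(g-Lg)]\big|\le o(1)\,(Lf^2)^{1/2}(Lf'^2)^{1/2}.$$

## 4 General Graphical Models

The argument uses nothing specific to block models.

**Theorem 4 (Tree-like models).** *Theorem 1 and Corollary 1.1 hold for every tree-like Markov model and every $\delta\in(0,1)$.*

Models with interactions of bounded arity fit Definition 2 through their factor graphs. Each factor becomes a node that is not open, labeled by the tuple of labels of its neighbors. This covers the usual locally tree-like versions of hypergraph block models, censored block models and planted constraint satisfaction problems. Their constraints enter the relaxation as local statistics, with tolerance $\epsilon$.

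At the first level, neither the tree structure nor the Markov property is needed. That level already includes the semidefinite program with pair statistics at every bounded distance.

**Theorem 5 (Arbitrary graphs).** *For $D=1$, Theorem 1 and Corollary 1.1 hold for every local model in which all nodes are open.*

We do not know whether Theorem 5 extends to $D\ge2$.

## 5 Technical Proofs

We begin with two lemmas. The first is a special case of the bounds of Mingo and Speicher (2012), and we include its short proof.

**Lemma 2 (Trees of matrices).** *Let $\Gamma$ be a finite tree. Let $I$ and $O$ be disjoint nonempty sets of its vertices that together contain all its leaves. Let each edge $e$ carry a symmetric matrix $Q_e$ indexed by a finite set $V$. Then*
$$\Big|\sum_{\phi:\Gamma\to V}f(\phi|_I)\,g(\phi|_O)\prod_{e=uw}Q_e(\phi(u),\phi(w))\Big|\le\|f\|_2\|g\|_2\prod_e\|Q_e\| .$$

*Proof.* Attach an incoming external edge to each vertex of $I$, and an outgoing one to each vertex of $O$. Orient a path from $I$ to $O$. Then repeatedly take a vertex of $I\cup O$ not yet reached, and orient the path joining it to the part already oriented. Orient it toward that part if the vertex is in $I$, and away from it otherwise. In the end every vertex has an incoming and an outgoing edge, and there are no directed cycles.

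Start from the tensor $f$ and process the vertices in an order compatible with the orientation. At a vertex, restrict the incoming indices to their diagonal and copy the common value to the outgoing indices. This does not increase the $\ell^2$ norm. Along an edge $e$, apply $Q_e$. Pairing the final tensor with $g$ gives the sum. ∎

**Lemma 3 (Connected expansion).** *Let $h_1,\dots,h_p$, with $p\in\{1,2\}$, be functions bounded by $N$ of the labels in a set $A$ of at most $N$ nodes. For $|S|,|T|\le D$, let $X_\kappa(S,T)$ be the joint $L_\kappa$-cumulant of the $h_i$ and the factors of $\chi_S$ and $\chi_T$. If $|\kappa|,|\kappa'|\le\Lambda$, then*
$$\|X_\kappa\|_F\le C,\qquad\|X_\kappa-X_{\kappa'}\|_F\le C|\kappa-\kappa'|,$$
*where $C$ depends only on $(k,D,N,\Lambda)$. If $\kappa$ has range $R$, then $X_\kappa(S,T)=0$ unless every node of $S$ and $T$ is within distance $2DR$ of $A$.*

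*Proof.* The entry $X_\kappa(S,T)$ is a polynomial in the variables $\kappa(U)$, where $U$ uses only nodes of $A$, $S$ and $T$. Its degree, number of terms and coefficients are bounded.

Consider a term $\prod_i\kappa(U_i)$ with nonzero coefficient. We claim that $A$ and the node sets of the $U_i$ form a connected hypergraph covering all nodes of $S$ and $T$. If not, these nodes split into two nonempty sides, one containing $A$, such that no $U_i$ meets both sides. Set to zero all variables $\kappa(U)$ for which $U$ meets both sides. The term survives. However, $L_\kappa$ now factorizes across the two sides, so the joint cumulant vanishes identically. This contradiction proves the claim, and the assertion about the range follows.

By the claim, the $U_i$ can be ordered so that each meets $A$ or an earlier one. A given list of this kind arises from boundedly many pairs $(S,T)$. Summing $\prod_i\kappa(U_i)^2$ over such lists, last factor first, costs at most $C|\kappa|^2$ per factor. This bounds $\|X_\kappa\|_F$. The bound on the difference follows by changing one factor at a time. ∎

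For a matrix $X$ on $\mathcal H$, let $X^\bullet$ keep only the entries in which $S$ and $T$ share a node. Each monomial has at most $D$ nodes, so Cauchy–Schwarz gives
$$\|X^\bullet\|\le D\max_v\Big(\sum_{S\ni v,\ T\ni v}X(S,T)^2\Big)^{1/2}.\tag{5}$$
Apply Lemma 3 with $A=\{v\}$ and with $h_1,h_2$ the two factors at $v$. For $|\kappa|,|\kappa'|\le\Lambda$ this yields
$$\|K(\kappa)^\bullet\|\le C,\qquad\|K(\kappa)^\bullet-K(\kappa')^\bullet\|\le C|\kappa-\kappa'| .\tag{6}$$
Taking $h_1$ to be any single factor shows also that, if $\kappa$ has range $R$, then $K(\kappa)(S,T)=0$ unless $S\cup T$ has diameter at most $2DR$.

### Proof of Lemma 1

Let $\mu_v^s$ be the marginal at $v$, and put $m(s)=\mathbb E\|\mu_o^s\|^2$. By Jensen's inequality $m$ is nondecreasing, so it has a finite derivative almost everywhere.

Given the observations at level $s$, each unrevealed open node joins $V_{s+h}$ independently with probability $h'=h/(1-s)$. The increment $m(s+h)-m(s)$ is the expected squared change of the root posterior. It can only decrease if we use just the new labels in $B_r(o)$. Keeping only the events on which exactly one such label appears, we obtain
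$$m(s+h)-m(s)\ge\mathbb E\sum_{\substack{w\in B_r(o)\\ w\text{ open}}}h'(1-h')^{|B_r(o)|}\sum_a\mu_w^s(a)\,\big\|\mu^s_o(\cdot\mid x_{w,a}=1)-\mu_o^s\big\|^2 .$$
Nodes that are already revealed contribute zero. The inner sum equals
$$\sum_{a,a'}\operatorname{Cov}(x_{o,a'},x_{w,a})^2/\mu_w^s(a)\ \ge\ c_s(o,w)^2 .$$
Divide by $h$, and let $h\downarrow0$ and then $r\to\infty$. By Fatou's lemma,
$$\mathbb E\sum_{w\text{ open}}c_s(o,w)^2\le(1-s)\,m'(s).$$

Finally, $V_s\uparrow V_\delta$ almost surely as $s\uparrow\delta$. The second assertion is therefore martingale convergence, conditionally on $(\mathbb T,\omega,\xi)$. ∎

### Proof of Theorem 2

We may work in a finite subforest containing all paths between the nodes under consideration. All constants below are independent of this subforest.

*Step 1: a pointwise bound.* A cumulant vanishes if its nodes lie in different components. Otherwise, for $|U|\ge2$, define the *skeleton* of $U$ as follows. Its vertices are the nodes of $U$ and the branch points of the subtree they span, at most $4D$ in all. Its edges are the paths between consecutive vertices. We claim that
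$$|\kappa(U)|\le C\prod_{uw\in\text{skeleton}}\rho(u,w).\tag{7}$$
Noise multiplies $\kappa(U)$ by $(1-\gamma)^{|U|}$, so it suffices to prove this for $\mu$.

Root the skeleton. On the support of $\mu_u$, write the channel from $u$ to its child $w$ as $\mu_w(a')+Q_{uw}(a,a')$. Then $|Q_{uw}(a,a')|\le\min\{1,\rho(u,w)/\sqrt\beta\}$. Replace $Q_{uw}$ by $z_{uw}Q_{uw}$ with $z_{uw}\in[0,1]$. The result is again a Markov field.

Its cumulant is a polynomial of bounded degree in the entries $z_{uw}Q_{uw}(a,a')$, with bounded coefficients. It vanishes when any $z_{uw}$ is zero, because the two sides of that edge are then independent and both contain nodes of $U$. As a polynomial in $z$, each of its terms thus contains every $z_{uw}$. Setting $z=1$ gives (7).

*Step 2: operator bounds.* Let $\rho_j(u,w)=\rho(u,w)1\{\operatorname{dist}(u,w)=j\}$. Root each component, and let
$$F_i(u,z)=\rho(u,z)\,1\{z\text{ is the $i$-th ancestor of }u\}.$$
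This matrix has at most one nonzero entry per row, so (4) gives $\|F_i\|^2\le A\lambda^i$. Splitting a path at its highest node shows that $\rho_j\le\sum_{i=0}^jF_iF_{j-i}^{\top}$ entrywise. Hence
$$\|\rho_j\|\le(j+1)A\lambda^{j/2},$$
which is summable in $j$.

Consider the entries $K(\kappa)(S,T)=\kappa(S\cup T)$ for which $S$ and $T$ share no node. There are boundedly many skeleton shapes. For each shape, apply (7) and then Lemma 2, with $I$ and $O$ the positions of $S$ and $T$, and with $Q_e=\sum_{j\ge1}\rho_j$. This shows that these entries form a matrix of bounded norm. If $\operatorname{diam}(S\cup T)>R$, some skeleton edge is longer than $R/(4D)$. The corresponding part of the matrix therefore has norm at most $C\sum_{j>R/(4D)}\|\rho_j\|$.

Similarly, sum the square of (7) from the leaves of the skeleton toward a fixed node, using (4). This gives $|\kappa|\le C$, and $|\kappa-\kappa^R|\to0$ as $R\to\infty$. By (6) and the Lipschitz property of $\operatorname{Exp}$, we conclude that
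$$\|M(\kappa)\|\le C,\qquad\|M(\kappa)-M(\kappa^R)\|\to0\quad\text{uniformly as }R\to\infty.\tag{8}$$

*Step 3: strict positivity.* For $f\in\mathcal H$, let $f_j$ be its part on monomials of size $j$, and put $f_{\le j}=f_0+\dots+f_j$. Write $\|f\|_M^2=\langle f,M(\kappa)f\rangle$. This is the second moment of $\sum_Sf(S)P_S$ under the noisy field.

Condition on the labels before noise. The noisy labels are then independent, and at each node the covariance matrix of $(\chi_1,\dots,\chi_{k-1})$ is at least $\gamma I$. The top component of the Hoeffding decomposition therefore gives
$$\|f_{\le j}\|_M\ge\gamma^{j/2}\|f_j\| .$$
Together with (8), this implies
$$\|f_{\le j-1}\|_M\le\|f_{\le j}\|_M+C\|f_j\|\le C'\|f_{\le j}\|_M .$$
Descending from $j=D$, we find $\|f\|\le C''\|f\|_M$. So $M(\kappa)\succeq4cI$ for some $c>0$, and (8) completes the proof. ∎

### Proof of Theorem 3

We drop the index $n$, write $K=K(\kappa)$ and $M=M(\kappa)$, and assume $c\le1$. Put $R'=2DR$. The matrix $K$ has bounded entries and boundedly many nonzero entries per row. Hence $\|K\|,\|M\|\le A_0$ for a constant $A_0\ge2$.

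Fix an integer $J$, to be chosen in Step 5. Put $\ell_j=4^jR'$ for $1\le j\le J$, and $\ell_*=\ell_J$. Constants in $O(\cdot)$ may depend on $J$. Let $I_\ell$ be the projection onto nonempty monomials of diameter at most $\ell$, and put $M_\ell=I_\ell MI_\ell$.

*Step 1: there are few bad directions.* We show that, for fixed $\ell$, the matrix $M_\ell-cI_\ell$ has $o(n)$ negative eigenvalues.

Given $\alpha>0$, choose a polynomial $p$ that is nonnegative on $[-A_0,A_0]$, at least one on $[-A_0,c]$, and at most $\alpha$ on $[2c,A_0]$. Regard $M_\ell$ as an operator on the range of $I_\ell$. This space has $O(1)$ basis monomials per node.

A nonzero entry of $M_\ell$ joins monomials at distance at most $R'$. So the diagonal entry $p(M_\ell)(S,S)$ is unchanged if $M_\ell$ is restricted to a sufficiently large ball of fixed radius about a node of $S$. For all but $o(n)$ monomials, that restriction has spectrum in $[2c,A_0]$, and the entry is at most $\alpha$. Therefore
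$$\operatorname{tr}p(M_\ell)\le O(\alpha n)+o(n),$$
where the implied constant does not depend on $\alpha$. This trace bounds the number of eigenvalues below $c$, and $\alpha$ is arbitrary.

*Step 2: the correction.* Let $Q$ be the orthogonal projection onto the span of all negative eigenvectors of the matrices $M_{\ell_j}-cI_{\ell_j}$, $j\le J$. It has rank $o(n)$. Put $E=(A_0+1)Q$. Then $E$ is supported on nonempty monomials of diameter at most $\ell_*$, and
$$0\preceq E\preceq(A_0+1)I,\qquad M_{\ell_j}+E\succeq cI_{\ell_j}\quad(j\le J).\tag{9}$$

Since $\|E\|_F^2=o(n)$, there is a sequence $\eta\to0$ such that only $o(n)$ rows of $E$ have $\ell^2$ norm greater than $\eta$. Let $Z$ consist of the nodes of the monomials indexing those rows. From now on, restrict all matrices to monomials avoiding $Z$, keeping the original distances. This preserves (9), and every row of $E$ now has norm at most $\eta$. Define
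$$\kappa'(U)=\kappa(U)+\frac12\sum_{U=U_1\sqcup U_2}E(U_1,U_2),$$
where $E(U_1,U_2)=0$ if either part has size greater than $D$. Each node lies in $O(1)$ monomials of diameter at most $\ell_*$. Hence $|\kappa'-\kappa|=O(\eta)$, which proves (a).

*Step 3: the correction adds $E$ to $K$.* We claim that
$$\|K(\kappa')-K-E\|=O(\eta).\tag{10}$$
On pairs that share a node, this follows from (6) and from (5) applied to $E$.

Suppose that $S$ and $T$ share no node. Then the entry in (10) is the sum of $E(U_1,U_2)$ over the unordered splits of $S\cup T$ other than $\{S,T\}$. In each such split one part, say $U_1$, meets both $S$ and $T$. The other part $U_2$ meets $S$ or $T$. By transposition, it suffices to treat the splits in which $U_2$ meets $S$.

For a nonzero term of this kind, both parts have diameter at most $\ell_*$ and both meet $S$. So all of $T$ is within distance $\ell_*$ of $S$, and each row $S$ has $O(1)$ nonzero entries. For a fixed column $T$ there are $O(1)$ choices of $U_1$, and $(U_1,U_2)$ determines $S$. So each column has $\ell^2$ norm $O(\eta)$. By Cauchy–Schwarz, a matrix with these two properties has norm $O(\eta)$. This proves (10).

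Put $M'=M(\kappa')$. By (9) and (10), for large $n$,
$$M'=\operatorname{Exp}(K+E)+o(1),\qquad\|M'\|\le A_1,\tag{11}$$
where $A_1$ **does not depend on $J$**.

*Step 4: positivity on separated monomials.* Fix $\ell=\ell_j$. Call a monomial *separated* if no two of its nodes are at a distance in $(\ell,4\ell]$. Such a monomial splits uniquely into *clusters* of diameter at most $\ell$, at mutual distance greater than $4\ell$. Let $\Pi_j$ project onto the separated monomials. We show that
$$\Pi_jM'\Pi_j\succeq(c^D-o(1))\,\Pi_j.\tag{12}$$

Let $\mathsf S_m^\ell$ be obtained from $\mathsf S_m\Pi_j$ by keeping only the partitions that divide no cluster. Define $\operatorname{Exp}_\ell$ like $\operatorname{Exp}$, with $\mathsf S_m^\ell$ in place of $\mathsf S_m$. It satisfies the analogue of (3), and it is monotone on positive semidefinite matrices.

Take separated $S$ and $T$, and consider a nonzero term of $M(S,T)$. Each of its blocks has diameter at most $R'\le\ell$, so it links one cluster of $S$ to one cluster of $T$. Two clusters linked to a common cluster would be within distance $3\ell$ of each other, which is impossible. The links therefore form a bijection between the clusters of $S$ and those of $T$. Summing over the blocks within each linked pair gives
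$$\Pi_jM\Pi_j=\operatorname{Exp}_\ell(M_\ell).\tag{13}$$

Next, we show that partitions which divide a cluster are negligible in (3). The range of $\mathsf S_{m+1}\Pi_j-\mathsf S^\ell_{m+1}$ lies in the span of the tensors $e_{S_0}\otimes\dots\otimes e_{S_m}$ of total size at most $D$ in which some $S_i$, $i\ge1$, is within distance $\ell$ of another part. Group these tensors by the least such $i$.

On one group, applying $E$ in position $i$ is block diagonal with respect to the other parts. Once the other parts are fixed, only $O(1)$ of the permitted $S_i$ have diameter at most $\ell_*$. Each block thus has $O(1)$ nonzero columns, each of norm at most $\eta$. Consequently,
$$\big\|(M\otimes E^{\otimes m})(\mathsf S_{m+1}\Pi_j-\mathsf S_{m+1}^\ell)\big\|=O(\eta).$$

We may therefore replace $\mathsf S_{m+1}\Pi_j$ by $\mathsf S_{m+1}^\ell$ on both sides of (3), at a cost of $O(\eta)$. The first tensor factor is then separated, so (13) applies to it. With (9) and (11), this gives
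$$\Pi_jM'\Pi_j=\operatorname{Exp}_\ell(M_\ell+E)+o(1),\qquad\operatorname{Exp}_\ell(M_\ell+E)\succeq\operatorname{Exp}_\ell(cI_\ell).$$
The last matrix is diagonal on separated monomials, with entry $c^{\#\text{clusters}}\ge c^D$. This proves (12).

*Step 5: choosing the scale.* The intervals $(\ell_j,4\ell_j]$ are disjoint. Each monomial therefore fails to be separated for at most $D^2$ values of $j$. Hence every unit vector $f$ satisfies $\|f-\Pi_jf\|^2\le D^2/J$ for some $j$. By (11) and (12),
$$\langle f,M'f\rangle\ge c^D\Big(1-\frac{D^2}{J}\Big)-\frac{2A_1D}{\sqrt J}-o(1),$$
uniformly in $f$. Since $A_1$ does not depend on $J$, we can fix $J$ so that the right side exceeds $c^D/2$ for large $n$. This proves (b).

*Step 6: averages.* Let $X^i_\kappa$ be the matrix of Lemma 3 for the single function $h_i$, with its $(\emptyset,\emptyset)$ entry set to zero. Put $X_\kappa=n^{-1}\sum_iX^i_\kappa$. By the diagram formula, the matrix with entries $L[P_SP_T(g-Lg)]$ is
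$$\mathsf S_2^*(X_{\kappa'}\otimes M')\mathsf S_2 .$$

Since $\kappa$ has finite range, each pair $(S,T)$ lies in the support of $O(1)$ of the $X_\kappa^i$. So Lemma 3 gives $\|X_\kappa\|_F=O(n^{-1/2})$. The same lemma gives $\|X_{\kappa'}-X_\kappa\|_F=O(\eta)$. The displayed matrix thus has norm $o(1)$. Together with the lower bound in (b), this proves (c). ∎

### Proof of Theorems 1 and 4

It suffices to prove the assertion of Theorem 1 for a tree-like Markov model. We may assume that every statistic in $\mathcal F$ has radius $r$ and degree at most $2D$. Theorems 2 and 3 will be applied with $2D$ in place of $D$.

*Step 1: truncating the statistics.* Choose $\epsilon'>0$ with $(1+\epsilon'/\epsilon)^{2D}\le2$. Call $v$ *regular* if $|B_{2r}(v)|\le N$ and $\|\varphi_v\|_1\le N$ for every statistic in $\mathcal F$. Choose $N$ so that
$$\mathbb E\big[\|\varphi_o\|_1;\ o\text{ is not regular}\big]\le\epsilon'/8$$
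for each statistic. Write $\Phi=\Phi^{\rm reg}+\Phi^{\rm irr}$, according to whether the center $v$ is regular. Each node lies in $B_r(v)$ for at most $N$ regular nodes $v$. Finally, put $\alpha=\min\{\epsilon'/(8N),\zeta/8\}$.

*Step 2: a field on the limit tree.* We construct an equivariant field $\tilde\mu$ to which Theorem 2 applies, such that
$$\mathbb E\,d_{\rm TV}\big(\tilde\mu|_{B_r(o)},\ \mu^\delta|_{B_r(o)}\big)\le\alpha.\tag{14}$$
By Lemma 1, choose $s<\delta$ such that the correlations of $\mu^s$ are square summable and $\mu^s$ satisfies (14) with $\alpha/3$ in place of $\alpha$.

Given $\Delta$, $\beta\le1/k$ and $j_0$, call a node $v$ *good* if its degree is at most $\Delta$, its marginal probabilities under $\mu^s$ lie in $\{0\}\cup[\beta,1]$, and
$$\sum_{w\text{ open},\ \operatorname{dist}(v,w)\ge j_0}c_s(v,w)^2\le\frac{\beta^2}{2(\Delta+1)} .$$
Almost surely, the full series converges at every node. So we can choose $\Delta$, then $\beta$, then $j_0$, such that all nodes of $B_r(o)$ are good with probability at least $1-\alpha/3$.

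Delete all edges at nodes that are not good, and give these nodes independent uniform labels. On each remaining component use the marginal of $\mu^s$, independently across components. This defines a Markov field on a forest.

We verify (4). Let $v$ and $w$ lie in one component, at distance $j_0+1$. Let $w'=w$ if $w$ is open. Otherwise let $w'$ be the predecessor of $w$ on the path from $v$, which is then open. We have
$$\rho(v,w)\le\rho(v,w')\le c_s(v,w')/\beta,$$
and each $w'$ arises at most $\Delta+1$ times. Hence the sum of $\rho(v,w)^2$ over the sphere of radius $j_0+1$ in the forest is at most $1/2$. By submultiplicativity, the sum over the sphere of radius $j$ is at most $\Delta^{j_0+1}2^{-\lfloor j/(j_0+1)\rfloor}$. This is (4), with deterministic constants.

Let $\tilde\mu$ be the $\gamma$-noisy version of this field, with $\gamma>0$ so small that (14) holds. Let $\kappa$ be its cumulant family. Take $c$ and $R\ge\max\{R_0,2r\}$ from Theorem 2.

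*Step 3: copying the cumulants to the graph.* Attach to each revealed node of $G_n$ an independent coin of bias $s/\delta$, which records membership in $V_s$. The graphs with these extra marks still converge locally in probability. Every subsequence has a further subsequence along which the ball frequencies and the averages $n^{-1}\sum_v\|\varphi_v\|_1$ converge almost surely. It is therefore enough to treat a deterministic convergent sequence.

Let $H_n$ consist of the edges of $G_n$ whose endpoints both have degree at most $\Delta$, and define $H\subseteq\mathbb T$ in the same way. The family $\kappa^R$ has bounded entries and has range $R$ in $H$.

For monomials $U\ni o$, take the conditional expectation of $\kappa^R(U)$ given the observed ball of radius $t'>R+1$. To identify nodes, number each sphere in a uniformly random order. This produces an isomorphism-invariant rule on rooted balls, which we set to zero on balls of probability zero. As $t'\to\infty$, its values converge almost surely to $\kappa^R(U)$. By unimodularity, the same is true with any node as root.

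For a monomial $U$ of diameter at most $R$ in $H_n$, let $\kappa_n(U)$ be the average of this rule over the choices of a root in $U$. Set $\kappa_n(U)=0$ for all other $U$. Let $t'\to\infty$ sufficiently slowly with $n$. Then the marked graphs decorated with $\kappa_n$ converge locally to the marked tree decorated with $\kappa^R$.

On each ball of $H$ we have $M(\kappa^R)\succeq3cI$, and this matrix depends continuously on finitely many decorations. So the hypothesis of Theorem 3 holds. Let $Z_n$ and $\kappa_n'$ be its output.

*Step 4: the solution.* Let $\iota$ set each revealed coordinate to $Y_v$, set each unrevealed coordinate in $Z_n$ to $1$, and leave the other coordinates unchanged. Define
$$\tilde{\mathbb E}f=L_{\kappa_n'}[f\circ\iota].$$
Composition with $\iota$ does not increase degree, and (1) holds by construction. By Theorem 3(b), $\|f\|_*=(\tilde{\mathbb E}f^2)^{1/2}$ is a Hilbert seminorm on the functions of degree at most $2D$.

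All but $o(n)$ regular nodes have $B_r(v)\cap Z_n=\emptyset$. For these nodes, Theorem 3(a) allows us to replace $\kappa_n'$ by $\kappa_n$ in $\tilde{\mathbb E}\varphi_v$, with error $o(1)$. The other regular nodes contribute $o(1)$ to the average. Since $R\ge2r$, local convergence gives
$$\tilde{\mathbb E}\Phi^{\rm reg}\to\mathbb E\big[\tilde\mu(\varphi_o\circ\iota);\ o\text{ is regular}\big],$$
where on the tree $\iota$ only resets the revealed labels. Under $\mu^\delta$ this map is the identity, and $\mathbb E\,\mu^\delta(\varphi_o)=\bar\Phi$. Thus (14) yields
$$|\tilde{\mathbb E}\Phi^{\rm reg}-\bar\Phi|\le2N\alpha+\epsilon'/8+o(1).\tag{15}$$

Now let $\deg f+\deg\Phi\le2D$. Apply Theorem 3(c) to $g=\Phi^{\rm reg}\circ\iota$, taking the two test functions to be $f\circ\iota$ and $(f\circ\iota)(g-\tilde{\mathbb E}\Phi^{\rm reg})$. This gives
$$\|f(\Phi^{\rm reg}-\tilde{\mathbb E}\Phi^{\rm reg})\|_*\le o(1)\|f\|_* .$$
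If $h$ is a product of at most $\deg\Phi$ indicators, then $\|fh\|_*^2=\|f\|_*^2-\|f(1-h)\|_*^2\le\|f\|_*^2$. Hence
$$\|f\Phi^{\rm irr}\|_*\le(\epsilon'/8+o(1))\|f\|_* .$$
Combining these two bounds with (15), we obtain for large $n$
$$\|f(\Phi-\bar\Phi)\|_*\le\epsilon'\|f\|_* .$$

Expand the product in (2), which has $j\le2D$ factors. Apply Cauchy–Schwarz and then the last bound repeatedly. The left side of (2) is at least
$$\epsilon^j\big(2-(1+\epsilon'/\epsilon)^j\big)\|f\|_*^2\ge0 .$$
So $\tilde{\mathbb E}$, restricted to degree $2D$, is a solution.

Finally, the argument leading to (15), applied to single-node marginals, gives
$$\limsup_n\frac1n\sum_v\|\tilde{\mathbb E}x_v-b_v^t\|^2\le4\alpha+2\,\mathbb E\|b_o^\infty-b_o^t\|^2 .$$
This is less than $\zeta$ for all large $t$. ∎

### Proof of Corollary 1.1

The proof uses only the assertion of Theorem 1, so it applies also in the settings of Theorems 4 and 5. Take the solution given by that theorem at a large depth $t'$.

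(a) For every $\tau$,
$$\frac1n\sum_v\tilde{\mathbb E}x_{v,\tau_v}\le\frac1n\sum_v\max_ab_v^{t'}(a)+\sqrt\zeta\le1-{\sf Err}_\infty+\sqrt\zeta+o(1).$$
Since $\zeta$ is arbitrary, the lower bound follows. For the upper bound, take $\tau=\tau^t$ and use the constraint $\tilde{\mathbb E}\Phi_t^{\rm acc}\ge1-{\sf Err}_t-\epsilon$.

(b) Since $\hat m$ has least norm, the same solution shows that
$$\frac1n\sum_v\|\hat m_v\|^2\le\mathbb E\|b_o^\infty\|^2+o(1).$$
The constraint for $\Phi^{\rm cal}_t$ gives
$$\frac1n\sum_v\langle\hat m_v,b_v^t\rangle\ge\mathbb E\|b_o^t\|^2-\epsilon .$$
Expand the square, and use the martingale identity $\mathbb E\|b_o^\infty\|^2-\mathbb E\|b_o^t\|^2=\mathbb E\|b_o^\infty-b_o^t\|^2$. ∎

### Proof of Theorem 5

Keep Step 1 of the proof of Theorem 4. Let $\tilde\mu$ be the $\gamma$-noisy version of $\mu^s$, with no edges deleted. Choose $s$ by Lemma 1 and $\gamma>0$ so that (14) holds. Let $M$ be the covariance matrix of the functions $\chi_a$ at the nodes of $\mathbb T$ under $\tilde\mu$. On finite sets, $M\succeq\gamma I$.

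For an equivariant matrix $X$, let $\operatorname{Tr}X$ be the expected trace of its block at the root. Let $\|X\|_2^2$ be the expected sum of squares of its rows at the root. Lemma 1 gives $\|M\|_2<\infty$.

Define $H$ as before. Let $M^R$ keep the entries of $M$ between nodes at distance at most $R$ in $H$. It is a bounded operator. Given $\eta\in(0,\gamma)$, dominated convergence lets us choose $\Delta\ge N$ and $R\ge2r$ with $\|M-M^R\|_2\le\eta^2$.

Put $E=(\gamma I-M^R)_+$. It is a norm limit of matrices $p(M^R)^2$, with $p$ a polynomial. By the mass transport principle,
$$\operatorname{Tr}\big[p(M^R)^2(\gamma I-M)\big]=\operatorname{Tr}\big[p(M^R)(\gamma I-M)p(M^R)\big]\le0 .$$
Hence $\operatorname{Tr}[E(\gamma I-M)]\le0$, and so
$$\|E\|_2^2=\operatorname{Tr}[E(\gamma I-M^R)]\le\operatorname{Tr}[E(M-M^R)]\le\eta^2\|E\|_2 .$$

Copy the means and the truncated covariances to $G_n$ as in Step 3 of the proof of Theorem 4. Let $M_n$ be the resulting covariance matrix, and put $E_n=(\gamma I-M_n)_+$. The norms $\|M_n\|$ are bounded, so polynomial approximation and local convergence give $\|E_n\|_F^2\le(\eta^4+o(1))n$.

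Let $Z_n$ be the set of nodes whose rows in $E_n$ have total squared norm greater than $\eta^2$. Then $|Z_n|\le(\eta^2+o(1))n$. Outside $Z_n$, add the entries of $E_n$ between distinct nodes to the second cumulants. The new covariance matrix is $M_n+E_n$ minus the diagonal blocks of $E_n$. It is therefore at least $(\gamma-\eta)I$, and its norm is bounded in $n$. Define $\tilde{\mathbb E}$ through $\iota$ as before. It satisfies (1) and is nonnegative on squares.

The cumulants have changed by at most $\eta$, and at most $N|Z_n|$ regular balls meet $Z_n$. So (15) and the bound on the marginals hold with an additional error $C\eta$, where $C$ depends only on $k$ and $N$. Every product $h$ of at most two indicators has $|\tilde{\mathbb E}h|\le1$. For small $\eta$ and large $n$, it follows that $|\tilde{\mathbb E}\Phi-\bar\Phi|\le\epsilon'$ for all $\Phi\in\mathcal F$.

If $\Phi$ has degree one, the variance of $\Phi^{\rm reg}$ under $\tilde{\mathbb E}$ is $O(1/n)$, because the covariance matrix is bounded. Hence $\|\Phi-\bar\Phi\|_*\le\epsilon'$. At $D=1$, these two bounds imply all remaining constraints in (2). ∎
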